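\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\FL}{\mathcal{F}L}
\newcommand{\N}{\mathcal{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ft}{\widehat}
\newcommand{\nbar}{\overline{n}}
\newcommand{\jb}[1]{\langle #1\rangle}
\let\Im\relax\DeclareMathOperator{\Im}{Im}
\let\Re\relax\DeclareMathOperator{\Re}{Re}

\begin{document}

\title[An elementary approach to mKdV in Fourier-Lebesgue spaces]
{An elementary approach to well-posedness and non-existence for the
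modified KdV equation in the Fourier-Lebesgue spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the modified Korteweg-de Vries equation (mKdV) on the circle.
Chapouto (2021) proved that the complex-valued equation has no solutions
obtainable by truncation of Fourier-Lebesgue data with infinite momentum,
and that its second renormalization is locally well-posed. We give a short,
self-contained proof of both theorems, in the same range of exponents. The
Fourier restriction norm method is replaced by one algebra norm on functions
of time, and the only oscillatory estimate needed is a shift by half a period.

The same argument gives local well-posedness of the real-valued equation and,
with an a priori bound of Oh-Wang, global well-posedness. We also find that
the smooth approximations cannot converge unless their momenta do.
\end{abstract}

\maketitle
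\tableofcontents

\section{Introduction}

\subsection{The modified Korteweg-de Vries equation}
This note concerns the complex-valued modified Korteweg-de Vries equation
(mKdV) on $\T=\R/(2\pi\Z)$,
\begin{equation}\label{mkdv}
\partial_t u+\partial_x^3u=\pm|u|^2\partial_xu,\qquad u|_{t=0}=u_0 .
\end{equation}
It is classical that smooth data give rise to smooth global solutions, which
conserve the mass and the momentum
\[
\mu(u)=\fint_\T|u|^2\,dx,\qquad
P(u)=\fint_\T\Im(\overline u\,\partial_xu)\,dx=\sum_{n\in\Z}n|\ft u(n)|^2 .
\]
The translation $u(t,x)\mapsto u(t,x\mp\mu(u)t)$ turns \eqref{mkdv} into the
first renormalized equation (mKdV1),
\begin{equation}\label{mkdv1}
\partial_t u+\partial_x^3u=\pm\big(|u|^2-\mu(u)\big)\partial_xu .
\end{equation}

Bourgain \cite{Bo} solved \eqref{mkdv1} in $H^s(\T)$, $s\ge\frac12$, by the
Fourier restriction norm method. Kwon-Oh \cite{KO} gave a second proof by
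normal forms. For real-valued data, energy methods reach $s\geq\frac13$
\cite{NTT,MPV}, and complete integrability gives still rougher solutions of
the defocusing equation \cite{KT,KM}.

We work in the Fourier-Lebesgue spaces $\FL^{s,p}(\T)$, with norm
$\|f\|_{\FL^{s,p}}=\|\jb n^s\ft f(n)\|_{\ell^p_n}$, where
\begin{equation}\label{range}
1\le p<\infty,\qquad s\ge\tfrac12,\qquad s>\tfrac34-\tfrac1p .
\end{equation}
Equivalently, either $\frac12\le s<\frac34$ and $1\le p<\frac4{3-4s}$, or
$s\ge\frac34$ and $1\le p<\infty$. In this range, Nguyen \cite{Ng} constructed
real-valued solutions by power series, without uniqueness. Chapouto \cite{Ch1}
proved well-posedness and discovered that, for complex-valued data, the
momentum can obstruct existence. Our aim is to reprove the four theorems of
\cite{Ch1} by elementary means.

\subsection{The real-valued setting}
For real-valued functions the momentum vanishes, and \eqref{mkdv1} needs no
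further renormalization. The following combines Theorems 1.1 and 1.3 of
\cite{Ch1}.

\begin{theorem}\label{th:real}
Under \eqref{range}, the real-valued mKdV1 equation \eqref{mkdv1} is locally
and globally well-posed in $\FL^{s,p}(\T)$.
\end{theorem}

As in \cite{Ch1}, the global statement uses an a priori bound of Oh-Wang
\cite{OW}. No other result below depends on that bound.

\subsection{The complex-valued setting}
Let $\PP_{\le N}$ be the projection onto the frequencies $|n|\le N$. The main
theorem is the non-existence result \cite[Theorem 1.5]{Ch1}. We prove it in a
slightly stronger form, which also excludes oscillating momenta.

\begin{theorem}\label{th:main}
Assume \eqref{range} and let $u_0\in\FL^{s,p}(\T)$. Denote by $u_N$ the smooth
global solution of mKdV1 \eqref{mkdv1} with data $\PP_{\le N}u_0$. If
$\{u_N\}$ converges in $C([-T,T];\FL^{s,p}(\T))$ for some $T>0$, then
$P(\PP_{\le N}u_0)$ has a finite limit as $N\to\infty$.

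In particular, if $|P(\PP_{\le N}u_0)|\to\infty$, then for every $T>0$ there
is no distributional solution of \eqref{mkdv1} with data $u_0$ which is the
limit of $\{u_N\}$ in $C([-T,T];\FL^{s,p}(\T))$.
\end{theorem}

The mechanism, which goes back to Guo-Oh \cite{GO}, is a rapidly rotating
phase. If $u$ is a smooth solution of \eqref{mkdv1}, then $e^{\mp iP(u)t}u$
solves the second renormalized equation (mKdV2) of \cite{Ch1},
\begin{equation}\label{mkdv2}
\partial_t u+\partial_x^3u=\pm\N^*(u),\qquad
\N^*(u):=\big(|u|^2-\mu(u)\big)\partial_xu-iP(u)u .
\end{equation}
Most of the work in proving Theorem~\ref{th:main} lies in the well-posedness
of this equation \cite[Theorem 1.7]{Ch1}, and this is the step that we
simplify.

\begin{theorem}\label{th:lwp}
Under \eqref{range}, mKdV2 \eqref{mkdv2} is locally well-posed in
$\FL^{s,p}(\T)$. More precisely, for each $R\ge1$ there is $T\sim R^{-4}$ such
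that every $u_0$ with $\|u_0\|_{\FL^{s,p}}\le R$ gives rise to a unique
solution in the space $Y^{s,p}_T\subset C([-T,T];\FL^{s,p}(\T))$ of
Definition~\ref{def:Y}. The solution map is Lipschitz on this ball.
\end{theorem}

The proof in \cite{Ch1} takes place in an intersection of two Fourier
restriction spaces. It calls for linear and time-localization estimates in
these spaces, two convolution lemmas, a duality argument, and case
distinctions on both the modulations and the frequencies. We instead measure
each Fourier coefficient of the interaction representation in the norm
\[
\|f\|_W=\sup_t|f(t)|+\sup_{h>0}h^{-\frac12}\|f(\cdot+h)-f\|_{L^2(\R)} .
\]
This norm is submultiplicative, so the three factors of the nonlinearity can
be treated as one function, and no largest modulation has to be located. It
tolerates sharp cutoffs, so no extensions are needed. Finally, the operator
$f\mapsto\int_0^te^{-i\omega t'}f\,dt'$ gains $T^{\frac12}\jb\omega^{-\frac12}$
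in this same norm (Lemma~\ref{lm:osc}). What remains is a sum over
frequencies, which we bound by one pointwise inequality
(Lemma~\ref{lm:mult}).

\begin{remark}
Several ingredients have earlier sources.

(i) The half-period shift is the textbook way to bound Fourier coefficients by
a modulus of continuity \cite[Chapter II]{Zy}. The space $W$ is
$L^\infty\cap\dot B^{1/2}_{2,\infty}$, a relative of the space $V^2$ used by
Hadac-Herr-Koch \cite{HHK}. Time norms of this kind were taken mode by mode by
Herr-Tataru-Tzvetkov \cite{HTT}. H\"older regularity of the interaction
representation underlies the approach of Gubinelli \cite{Gu} and of
Chouk-Gubinelli-Li-Li-Oh \cite{CGLLO} to KdV-type equations.

(ii) It is well known that half a power of the resonance function suffices to
absorb the derivative. Kishimoto \cite{Ki} formulated this as an abstract
criterion, proved by infinitely many normal form reductions. The sum in
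Lemma~\ref{lm:mult} is essentially the one in \cite[Section 3]{Ch1}; see also
\cite{Ng}. We give a new proof of its boundedness.
\end{remark}

\begin{remark}
(i) Our uniqueness class contains every solution in the uniqueness class of
\cite{Ch1}; see Remark~\ref{rm:xsb}.

(ii) In a sequel \cite{Ch2}, Chapouto removed the condition
$s>\frac34-\frac1p$ by a much more involved construction, based on
Deng-Nahmod-Yue \cite{DNY}. We do not recover that extension. Nor do we
revisit the conservation of momentum for rough solutions, which is also
studied in \cite{Ch1}.
\end{remark}

Section~\ref{sec:linear} introduces the function space and proves the
oscillatory estimate. Section~\ref{sec:nonlinear} contains the trilinear
estimate and the local theory, and Section~\ref{sec:nonexistence} completes
the proof of Theorem~\ref{th:main}. The remaining parts are not needed for
that theorem. Section~\ref{sec:gwp} treats global well-posedness, and
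Appendix~\ref{sec:app} extends non-existence to $H^{\frac16}(\T)$ by an
independent argument.

\section{Notation, function spaces and linear estimates}\label{sec:linear}

We write $\ft f(n)=\fint_\T fe^{-inx}dx$, $\jb n=(1+n^2)^{\frac12}$ and
$S(t)=e^{-t\partial_x^3}$. Implicit constants may depend on the exponents.
Throughout, $I=[-T,T]$ with $0<T\le1$, and \emph{functions on $I$ are extended
by zero to $\R$}. With $\Delta_hf=f(\cdot+h)-f$, set
\[
\|f\|_W=\sup_t|f(t)|+\sup_{h>0}h^{-\frac12}\|\Delta_hf\|_{L^2(\R)} .
\]
Since $\Delta_h(fg)=f(\cdot+h)\Delta_hg+g\Delta_hf$, and
$\|\Delta_h\ind_J\|_{L^2}^2\le2h$ for every bounded interval $J$, we have
\begin{equation}\label{algebra}
\|fg\|_W\le\|f\|_W\|g\|_W,\qquad\|\ind_J\|_W\le3 .
\end{equation}
Next, suppose that $F(0)=0$ and $|F(b)-F(a)|\le K|b-a|^{\frac12}$ on $I$. Then
\begin{equation}\label{holder}
\|F\|_W\le3KT^{\frac12}.
\end{equation}
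Indeed, $|F|\le KT^{\frac12}$. The set where both $t$ and $t+h$ lie in $I$ has
measure at most $2T$, and the set where exactly one does has measure at most
$2h$. Hence $\|\Delta_hF\|_{L^2}^2\le2T\cdot K^2h+2h\cdot K^2T$.

The next lemma is our only use of oscillation.

\begin{lemma}\label{lm:osc}
Let $\omega\in\Z$, let $f$ be continuous on $I$, and put
$F(t)=\int_0^te^{-i\omega t'}f(t')\,dt'$ for $t\in I$. Then
\[
\|F\|_W\lesssim T^{\frac12}\jb\omega^{-\frac12}\|f\|_W .
\]
\end{lemma}

\begin{proof}
By \eqref{holder}, it is enough to show that
$|F(b)-F(a)|\lesssim(b-a)^{\frac12}\jb\omega^{-\frac12}\|f\|_W$ for $a<b$ in
$I$. This is clear when $\omega=0$, as $b-a\le2$. Otherwise, let
$g=\ind_{[a,b]}f$ and $h=\pi/|\omega|$. Translation by $h$ reverses the sign
of $e^{-i\omega t}$, so
\begin{equation}\label{shift}
F(b)-F(a)=\int_\R e^{-i\omega t}g\,dt
=-\frac12\int_\R e^{-i\omega t}\Delta_hg\,dt .
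\end{equation}
The function $\Delta_hg$ vanishes outside a set of measure $2(b-a)$, and
$\|\Delta_hg\|_{L^2}\le3h^{\frac12}\|f\|_W$ by \eqref{algebra}. The
Cauchy-Schwarz inequality gives the claim.
\end{proof}

\begin{definition}\label{def:Y}
The interaction representation of $u$ is $v(t,n)=e^{-itn^3}\ft u(t,n)$. The
space $Y^{s,p}_T$ consists of those $u$ for which each $v(\cdot,n)$ is
continuous on $I$ and
\[
\|u\|_{Y^{s,p}_T}:=\big\|\jb n^s\|v(\cdot,n)\|_W\big\|_{\ell^p_n}<\infty .
\]
\end{definition}

By Fatou's lemma and dominated convergence, $Y^{s,p}_T$ is a Banach space
embedded in $C(I;\FL^{s,p}(\T))$. By \eqref{algebra},
\begin{equation}\label{free}
\|S(t)u_0\|_{Y^{s,p}_T}\le3\|u_0\|_{\FL^{s,p}},
\end{equation}
and restriction to a shorter interval multiplies the norm by at most $3$.
Also, \eqref{algebra} and \eqref{holder} give
$\|f\|_W\lesssim\|f\|_{C^1(I)}$, so $Y^{s,p}_T$ contains all smooth functions
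on $I\times\T$.

\section{Nonlinear estimate}\label{sec:nonlinear}

For $\nbar=(n_1,n_2,n_3)$ with $n_1+n_2+n_3=n$, the resonance function is
\[
\Phi(\nbar)=n^3-n_1^3-n_2^3-n_3^3=3(n-n_1)(n-n_2)(n-n_3).
\]
Let $\Lambda(n)$ be the set of such triples with $\Phi(\nbar)\ne0$. For smooth
$u$,
\begin{equation}\label{Nstar}
\ft{\N^*(u)}(n)=\sum_{\nbar\in\Lambda(n)}
in_3\,\ft u(n_1)\overline{\ft u(-n_2)}\,\ft u(n_3)-in|\ft u(n)|^2\ft u(n).
\end{equation}
To see this, expand $|u|^2\partial_xu$. The triples with $n_1+n_2=0$
contribute $\mu(u)\partial_xu$, and those with $n_2+n_3=0$ contribute
$iP(u)u$. This counts the triple $(n,-n,n)$ twice, which accounts for the last
term in \eqref{Nstar}. The remaining triples with $n_1+n_3=0$ cancel under
$n_1\leftrightarrow n_3$.

Thus the Duhamel formulation of mKdV2 \eqref{mkdv2} is
\begin{equation}\label{duhamel}
u=S(t)u_0\pm\D(u,u,u),
\end{equation}
where $\D(u_1,u_2,u_3)$ is the function with interaction representation
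\begin{equation}\label{D}
\begin{aligned}
d(t,n)={}&\sum_{\nbar\in\Lambda(n)}in_3\int_0^te^{-it'\Phi(\nbar)}
v_1(t',n_1)\overline{v_2(t',-n_2)}\,v_3(t',n_3)\,dt'\\
&-in\int_0^tv_1(t',n)\overline{v_2(t',n)}\,v_3(t',n)\,dt' .
\end{aligned}
\end{equation}
By a solution of mKdV2 we mean a solution of \eqref{duhamel}.

\begin{proposition}\label{prop:tri}
Under \eqref{range}, the series in \eqref{D} converges absolutely in $W$ for
$u_1,u_2,u_3\in Y^{s,p}_T$, and
\[
\|\D(u_1,u_2,u_3)\|_{Y^{s,p}_T}\lesssim
T^{\frac12}\prod_{j=1}^3\|u_j\|_{Y^{s,p}_T}.
\]
\end{proposition}

The proof requires a bound on the multiplier
\[
M_s(\nbar)=\frac{\jb n^s\max_j\jb{n_j}}
{|\Phi(\nbar)|^{\frac12}\prod_{j=1}^3\jb{n_j}^s},\qquad\nbar\in\Lambda(n).
\]

\begin{lemma}\label{lm:mult}
Under \eqref{range}, we have
$\sup_n\|M_s\|_{\ell^{p'}(\Lambda(n))}<\infty$.
\end{lemma}

\begin{proof}
Let $a_j\le b_j$ be the two numbers $\jb{n_j}$ and $\jb{n-n_j}$, and let
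$\delta=\min_{i<j}a_ia_j$. We claim that
\begin{equation}\label{pointwise}
M_s(\nbar)\lesssim\delta^{-s-\frac14}.
\end{equation}
By symmetry, assume $|n_1|\le|n_2|\le|n_3|$. From $n=(n-n_1)+n_1$ and
$n_3=(n-n_2)-n_1$, we get
\[
\jb n\lesssim b_1,\qquad\jb{n_3}\lesssim b_2,\qquad\jb{n_3}\le b_3 .
\]
On $\Lambda(n)$, we have $|\Phi(\nbar)|\prod_j\jb{n_j}\sim\prod_ja_jb_j$.
Therefore
\[
M_{\frac12}(\nbar)^2\sim\frac{\jb n\jb{n_3}^2}{\prod_ja_jb_j}
\lesssim\frac1{a_1a_2a_3}\le\delta^{-\frac32}.
\]
Since $\jb n/\prod_j\jb{n_j}\lesssim(\jb{n_1}\jb{n_2})^{-1}\le\delta^{-1}$, we
also have $M_s\lesssim\delta^{\frac12-s}M_{\frac12}$. This proves
\eqref{pointwise}, and with it the case $p=1$.

For $p>1$, the condition $s>\frac34-\frac1p$ says that
$\gamma:=(s+\frac14)p'>1$. Any two of $n_1,n_2,n_3$ determine the third, so
\[
\sum_{\nbar\in\Lambda(n)}\delta^{-\gamma}
\le\sum_{i<j}\sum_{n_i,n_j\in\Z}(a_ia_j)^{-\gamma}
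\le3\Big(2\sum_{k\in\Z}\jb k^{-\gamma}\Big)^2<\infty.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tri}]
Let $g_j(n)=\jb n^s\|v_j(\cdot,n)\|_W$. Apply Lemma~\ref{lm:osc} and
\eqref{algebra} to each term of \eqref{D}. Using $\jb n^{s+1}\le\jb n^{3s}$
for the last term, we obtain
\begin{equation}\label{reduced}
\jb n^s\|d(\cdot,n)\|_W\lesssim T^{\frac12}\bigg(
\sum_{\nbar\in\Lambda(n)}M_s(\nbar)g_1(n_1)g_2(-n_2)g_3(n_3)
+\prod_{j=1}^3g_j(n)\bigg).
\end{equation}
By H\"older's inequality and Lemma~\ref{lm:mult}, the expression in
parentheses is
\[
\lesssim\bigg(\sum_{n_1+n_2+n_3=n}
g_1(n_1)^pg_2(-n_2)^pg_3(n_3)^p\bigg)^{\frac1p}.
\]
The $\ell^p_n$-norm of this quantity is $\prod_j\|g_j\|_{\ell^p}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lwp} and of the local part of
Theorem~\ref{th:real}]
Let $\|u_0\|_{\FL^{s,p}}\le R$ and let $T^{\frac12}R^2$ be sufficiently small.
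By \eqref{free} and Proposition~\ref{prop:tri}, the right-hand side of
\eqref{duhamel} maps the ball of radius $6R$ in $Y^{s,p}_T$ to itself, with
Lipschitz constant at most $\frac12$. This yields a solution. The solutions
with data $u_0$ and $\widetilde u_0$ satisfy
\begin{equation}\label{lip}
\|u-\widetilde u\|_{Y^{s,p}_T}\le6\|u_0-\widetilde u_0\|_{\FL^{s,p}}.
\end{equation}

If $u,\widetilde u\in Y^{s,p}_T$ are any two solutions with the same data,
then for $\tau\le T$,
\[
\|u-\widetilde u\|_{Y^{s,p}_\tau}\lesssim\tau^{\frac12}
\big(\|u\|_{Y^{s,p}_T}+\|\widetilde u\|_{Y^{s,p}_T}\big)^2
\|u-\widetilde u\|_{Y^{s,p}_\tau}.
\]
Hence they agree near $t=0$. By time translation, the set of times in $(-T,T)$
at which they agree is open. It is also closed, which proves uniqueness.

Since $\PP_{\le N}u\to u$ in $Y^{s,p}_T$, Proposition~\ref{prop:tri} shows
that \eqref{mkdv2} holds in the sense of distributions, with
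$\N^*(u)=\lim_N\N^*(\PP_{\le N}u)$. If $u_0$ is real-valued, the iteration
preserves real-valued functions, whose momentum is zero. As
$\FL^{s,p}(\T)\subset H^{\frac14}(\T)\subset L^4(\T)$, we then have
$\N^*(u)=\partial_x(\frac13u^3-\mu(u)u)$, so $u$ solves \eqref{mkdv1}.
\end{proof}

\begin{remark}\label{rm:xsb}
In \cite{Ch1}, uniqueness is stated for solutions in $C(I;\FL^{s,p}(\T))$ such
that $v(\cdot,n)$ has an extension $\widetilde v_n$ with
$\jb n^s\|\widetilde v_n\|_{H^{1/2}(\R)}\in\ell^p_n$. Every such solution
belongs to $Y^{s,p}_T$, and therefore coincides with ours.

Indeed, for $f\in H^{\frac12}(\R)$, the quantities
$h^{-\frac12}\|\Delta_hf\|_{L^2}$, $\|f\|_{L^4}$ and $\|f\|_{L^6}$ are all
$\lesssim\|f\|_{H^{1/2}}$. By the product rule for $\Delta_h$, the function
$g=\ind_{[a,b]}f_1f_2f_3$ satisfies
\[
\|g\|_{L^1}+h^{-\frac12}\|\Delta_hg\|_{L^1}\lesssim\prod_j\|f_j\|_{H^{1/2}} .
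\]
Then \eqref{shift} gives
$|\int_a^be^{-i\omega t}f_1f_2f_3\,dt|
\lesssim\jb\omega^{-\frac12}\prod_j\|f_j\|_{H^{1/2}}$. Summing as in
Proposition~\ref{prop:tri}, we deduce from \eqref{duhamel} that
$\jb n^s\sup_I|v(\cdot,n)|\in\ell^p_n$. It remains to note that
$\|v(\cdot,n)\|_W\lesssim\sup_I|v(\cdot,n)|+\|\widetilde v_n\|_{H^{1/2}}$.
\end{remark}

\section{Non-existence of solutions to the complex-valued mKdV1}
\label{sec:nonexistence}

The phase which separates mKdV1 from mKdV2 can be read off from a single
Fourier coefficient.

\begin{proof}[Proof of Theorem~\ref{th:main}]
We may assume that $\ft u_0(n)\ne0$ for some $n$. Let
$P_N=P(\PP_{\le N}u_0)$. The function $w_N=e^{\mp iP_Nt}u_N$ is a smooth
solution of mKdV2 with data $\PP_{\le N}u_0$. Smooth functions lie in our
uniqueness class, so Theorem~\ref{th:lwp} shows that $w_N$ converges to some
$w$ in $C([-\tau,\tau];\FL^{s,p}(\T))$, for some $0<\tau\le T$. Since
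$w(0)=u_0$, we can reduce $\tau$ so that $\ft w(t,n)\ne0$ for $|t|\le\tau$.

If $u_N$ converges as well, then
\[
e^{\pm iP_Nt}=\frac{\ft u_N(t,n)}{\ft w_N(t,n)}
\]
converges uniformly on $[-\tau,\tau]$. On the other hand,
\[
\sup_{|t|\le\tau}|e^{iP_Nt}-e^{iP_{N'}t}|\gtrsim\min(1,\tau|P_N-P_{N'}|).
\]
Hence $\{P_N\}$ is a Cauchy sequence.
\end{proof}

Conversely, if $P_N$ converges, then so does $u_N=e^{\pm iP_Nt}w_N$ on
$[-\tau,\tau]$. Convergence of the momenta is thus the exact condition for the
smooth approximations to converge locally in time.

\section{A priori estimate and global well-posedness}\label{sec:gwp}

We now globalize the solutions of mKdV2, which completes the proof of
Theorem~\ref{th:real}. We quote the following bound of Oh-Wang
\cite[Appendix B]{OW}, in the case of regularity $\frac12<1-\frac1r$.

\begin{proposition}\label{prop:OW}
Let $2<r<\infty$ and $R>0$. There is $R'=R'(r,R)$ such that every smooth
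global solution of \eqref{mkdv} with $\|u(0)\|_{\FL^{1/2,r}}\le R$ satisfies
$\|u(t)\|_{\FL^{1/2,r}}\le R'$ for all $t\in\R$.
\end{proposition}

The same holds for mKdV2, since neither renormalization changes
$|\ft u(t,n)|$. The next estimate transfers this bound to other exponents.

\begin{proposition}\label{prop:tame}
For $s\ge\frac12$, $1\le p<\infty$ and $2<r<4$,
\[
\|\D(u,u,u)\|_{Y^{s,p}_T}\lesssim
T^{\frac12}\|u\|_{Y^{1/2,r}_T}^2\|u\|_{Y^{s,p}_T}.
\]
\end{proposition}

\begin{proof}
Let $V(n)=\|v(\cdot,n)\|_W+\|v(\cdot,-n)\|_W$, $g=\jb n^{\frac12}V$ and
$G=\jb n^sV$. In \eqref{reduced}, we may assume by symmetry that
$|n_1|,|n_2|\le|n_3|$. Then $\jb n^{s-\frac12}\lesssim\jb{n_3}^{s-\frac12}$,
and the bound that led to \eqref{reduced} gives
\[
\jb n^s\|d(\cdot,n)\|_W\lesssim T^{\frac12}
\bigg(\sum_{n_3}K(n,n_3)G(n_3)+g(n)^2G(n)\bigg),
\]
where $K(n,n_3)$ is the sum of $M_{\frac12}(\nbar)g(n_1)g(n_2)$ over all
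$|n_1|,|n_2|\le|n_3|$ with $\nbar\in\Lambda(n)$.

By H\"older's inequality and Lemma~\ref{lm:mult} with exponents
$(\frac12,r)$, we have $\sum_{n_3}K(n,n_3)\lesssim\|g\|_{\ell^r}^2$. Moreover,
the triple $\nbar^*=(n_1,n_2,-n)$ belongs to $\Lambda(-n_3)$ and has the same
value of $\Phi$, so
\[
M_{\frac12}(\nbar)
=\bigg(\frac{\jb n\jb{n_3}}{|\Phi(\nbar)|\jb{n_1}\jb{n_2}}\bigg)^{\frac12}
\le M_{\frac12}(\nbar^*).
\]
Hence $\sum_nK(n,n_3)\lesssim\|g\|_{\ell^r}^2$ as well, and Schur's test
concludes the proof.
\end{proof}

\begin{proof}[Proof of the global part of Theorem~\ref{th:real}]
By \eqref{range} and H\"older's inequality,
$\FL^{s,p}(\T)\subset\FL^{\frac12,r}(\T)$ for some $2<r<4$. Let $u$ be a
smooth global solution of mKdV2 with $\|u(0)\|_{\FL^{s,p}}\le R$.
Proposition~\ref{prop:OW} and the local theory in $\FL^{\frac12,r}(\T)$ bound
$\|u(t_0+\cdot)\|_{Y^{1/2,r}_T}$ in terms of $R$, uniformly in $t_0$, for all
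sufficiently small $T=T(R)$. After reducing $T$, \eqref{free} and
Proposition~\ref{prop:tame} give
\[
\|u(t_0+\cdot)\|_{Y^{s,p}_T}\le3\|u(t_0)\|_{\FL^{s,p}}
+\tfrac12\|u(t_0+\cdot)\|_{Y^{s,p}_T}.
\]
The left-hand side is finite, so iteration yields
$\|u(t)\|_{\FL^{s,p}}\le6^{1+|t|/T}R$.

Given $u_0\in\FL^{s,p}(\T)$, apply this to the smooth solutions $w_N$ with
data $\PP_{\le N}u_0$. Any bounded time interval is then covered by finitely
many steps of Theorem~\ref{th:lwp}, of length independent of $N$. By
\eqref{lip}, the sequence $\{w_N\}$ converges on each step in turn. The limit
is a global solution, which is real-valued if $u_0$ is. The same iteration of
\eqref{lip} gives Lipschitz dependence on bounded sets of data and times.
\end{proof}

\appendix
\section{Non-existence in $H^{\frac16}(\T)$}\label{sec:app}

If complete integrability is allowed, non-existence can be proved with no
well-posedness theory at all. The following applies in every space embedded in
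$L^3(\T)$, such as $H^{\frac16}(\T)$ and the spaces \eqref{range}. For
comparison, \cite{Ch1} indicates a proof in $H^s(\T)$ for $s>\frac13$.

\begin{proposition}
Let $u_N$ be smooth solutions of mKdV1 \eqref{mkdv1} which are bounded in
$L^\infty([0,T];L^3(\T))$ and converge in $C([0,T];L^2(\T))$ to a function $u$
with $u(0)\ne0$. Then $\{P(u_N)\}$ is bounded.
\end{proposition}

We use the Lax pair of Ablowitz-Kaup-Newell-Segur \cite{AKNS}. The idea of
passing to a product of solutions of the linear problem, whose evolution
equation is tamer than mKdV, is borrowed from
Harrop-Griffiths-Killip-Vi\c{s}an \cite{HKV}.

\begin{proof}
Undoing the translation by $\mu(u_N)t$ preserves the hypotheses, so we may
assume that $u_N$ solves \eqref{mkdv}. Write $q=u_N$ and
$r=\pm\overline{u_N}/6$. All bounds below are uniform in $N$ and $t$. For a
constant $\kappa$, let
\begin{align*}
A&=-4\kappa^3+2\kappa qr+rq_x-qr_x,\\
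B&=-4\kappa^2q-2\kappa q_x-q_{xx}+2q^2r,\\
C&=-4\kappa^2r+2\kappa r_x-r_{xx}+2qr^2 .
\end{align*}
Substitution in \eqref{mkdv} gives the zero-curvature relations
\begin{equation}\label{zc}
A_x=qC-rB,\qquad q_t=B_x-2\kappa B+2qA,\qquad r_t=C_x+2\kappa C-2rA .
\end{equation}

For $\kappa\geq1$, the operator $(2\kappa+\partial_x)^{-1}$ maps $L^2(\T)$ to
$C(\T)$ with norm $O(\kappa^{-\frac12})$. Fix $\kappa$ large. A contraction in
the unit ball of $C(\T)$ then produces a periodic solution of
\begin{equation}\label{riccati}
m_x=r-2\kappa m-qm^2,\qquad|m|\le1 .
\end{equation}
It is smooth in $(t,x)$, it depends in a Lipschitz way on $q(t)\in L^2(\T)$,
and $\Re\fint(\kappa+qm)\,dx>0$. By \eqref{zc}, the periodic function
$z=m_t-C+2Am+Bm^2$ satisfies $z_x=-2(\kappa+qm)z$, and so it vanishes.
Together with \eqref{zc}, this gives
\[
m_t=C-2Am-Bm^2,\qquad(qm)_t=(A+Bm)_x .
\]
Let $\psi$ be the primitive of $\kappa+qm$ on $[0,2\pi]$ with mean zero. Then
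$\psi_t=A+Bm-\theta$, where $\theta(t)=\fint(A+Bm)\,dx$. The bounded functions
$a=e^\psi$ and $b=me^\psi$ therefore satisfy
\begin{equation}\label{ab}
a_x=\kappa a+qb,\qquad b_x=ra-\kappa b,\qquad
(ab)_t+2\theta ab=Ca^2+Bb^2 .
\end{equation}
Note that $|m_x|+|a_x|+|b_x|\lesssim1+|q|$.

We first compute $\theta$. By \eqref{riccati} and the $L^3$-bound,
\[
-\fint q_{xx}m=\fint q_xm_x=\fint rq_x+\fint(2\kappa q+q^2m)m_x
=\fint rq_x+O(1).
\]
The other terms of $\fint Bm$ are bounded, after at most one integration by
parts, and $\fint A=2\fint rq_x+O(1)$. Hence
$2\theta=6\fint rq_x+O(1)=\pm iP(u_N)+O(1)$.

Next, fix $\phi\in C_c^\infty(0,2\pi)$. We claim that
$\int(Ca^2+Bb^2)\phi\,dx=O(1)$. Terms with at most one derivative are treated
as before. For the others, \eqref{ab} gives
\[
-\int(r_{xx}a^2+q_{xx}b^2)\phi
=\int(r_xa^2+q_xb^2)\phi'
+2\int\big(\kappa r_xa^2-\kappa q_xb^2+(qr)_xab\big)\phi,
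\]
which is $O(1)$ after one more integration by parts. Thus
$G_N(t)=\int ab\phi\,dx$ satisfies $G_N'\pm iP(u_N)G_N=O(1)$, and so
\[
P(u_N)\int_0^tG_N(t')\,dt'=O(1).
\]

As $N\to\infty$, the functions $m$ and $\psi$ converge uniformly, to
$m_\infty$ and $\psi_\infty$ say. Hence $G_N$ converges uniformly to
$G=\int m_\infty e^{2\psi_\infty}\phi\,dx$. If $\{P(u_N)\}$ is unbounded, then
$\int_0^tG\,dt'=0$ for all $t$, so $G(0)=0$. Since $\phi$ is arbitrary,
$m_\infty(0,\cdot)=0$. Passing to the limit in \eqref{riccati} gives $u(0)=0$,
a contradiction.
\end{proof}

\end{document}
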